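\documentclass[11pt,twoside]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rn}{{\R^n}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\vz}{\varphi}
\newcommand{\wz}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ls}{\lesssim}
\newcommand{\dah}{{A\dot{H}_{p,q}^{s,\tau}(\rn)}}
\newcommand{\dbh}{{B\dot{H}_{p,q}^{s,\tau}(\rn)}}
\newcommand{\dfh}{{F\dot{H}_{p,q}^{s,\tau}(\rn)}}
\newcommand{\dsah}{{a\dot{H}_{p,q}^{s,\tau}(\rn)}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

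\title{\Large\bf A Short Proof of the $\varphi$-Transform Characterization
of Besov-Hausdorff and Triebel-Lizorkin-Hausdorff Spaces
\footnotetext{\hspace{-0.35cm} 2020 {\it Mathematics Subject
Classification}. Primary 46E35; Secondary 42B35, 42C40.\endgraf
{\it Key words and phrases}. $\varphi$-transform, Hausdorff capacity,
slowly varying weight, almost diagonal operator.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad
Let $s\in\R$, $1<p<\infty$, $1\le q<\infty$ and
$0\le\tau\le1-1/\max\{p,q\}$. This note gives a short proof, for all
these parameters, of the $\varphi$-transform characterization of $\dbh$
and $\dfh$ ($q>1$) due to Yuan, Sawano and Yang. The quasi-norms of these
spaces are infima over weights subject to a Hausdorff capacity constraint.
Each such weight is shown to have an explicit, slowly varying majorant
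which obeys the same constraint up to a constant. This one majorant
reduces the theorem to the unweighted maximal inequality. It also yields
the boundedness of almost diagonal operators, under a weaker decay
assumption than the original one.}
\end{minipage}
\end{center}

\section{Introduction}

The Besov-Hausdorff spaces $\dbh$ and the Triebel-Lizorkin-Hausdorff
spaces $\dfh$ arose in the work of Yang and Yuan \cite{yy1,yy2} as
preduals of Besov-type and Triebel-Lizorkin-type spaces. The scale
includes the Hardy-Hausdorff spaces of Dafni and Xiao \cite{dx}, whose
duals are the $Q$ spaces. Yuan, Sawano and Yang \cite[Theorem 2.1]{ysy}
extended to it the $\vz$-transform theorem of Frazier and Jawerth
\cite{fj85,fj}. This is the main theorem of \cite{ysy}, on which the
embeddings, decompositions and trace theorems of that paper are built; see
\cite{book} for the inhomogeneous theory. The purpose of this note is to
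give a simpler proof of it.

We first describe the spaces. Let $\cS_\infty(\rn)$ consist of the
Schwartz functions all of whose moments vanish, and let
$\cS'_\infty(\rn)$ be its dual with the weak-$*$ topology. For
$d\in[0,n]$, the Hausdorff capacity $H^d(E)$ of $E\subset\rn$ is the
infimum of $\sum_m r_m^d$ over all finite or countable covers of $E$ by
open balls $B(x_m,r_m)$. The empty cover is allowed, so that
$H^d(\emptyset)=0$ also when $d=0$. Throughout,
\begin{equation}\label{1.1}
s\in\R,\quad p\in(1,\infty),\quad q\in[1,\infty),\quad
\nu\equiv(\max\{p,q\})',\quad \tau\in[0,1/\nu],\quad d\equiv n\tau\nu,
\end{equation}
where the prime denotes the conjugate exponent. Thus $d\in[0,n]$ and
$\tau<1$. We treat two cases together: the $B$-case, in which
$X\equiv\ell^q(\Z;L^p(\rn))$, and the $F$-case, in which $q>1$ and
$X\equiv L^p(\rn;\ell^q(\Z))$.

\begin{definition}\label{d1.1}
A nonnegative Borel function $\omega$ on $\rn\times(0,\infty)$ is an
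{\it admissible weight} if its nontangential maximal function
$N\omega(x)\equiv\sup_{|y-x|<r}\omega(y,r)$ satisfies
\begin{equation}\label{1.2}
\int_\rn(N\omega)^\nu\,dH^d\equiv
\int_0^\infty H^d(\{(N\omega)^\nu>\lambda\})\,d\lambda\le1.
\end{equation}
For a sequence $g=\{g_j\}_{j\in\Z}$ of measurable functions on $\rn$, put
$$\|g\|_Y\equiv\inf_\omega
\left\|\left\{\frac{2^{js}g_j}{\omega(\cdot,2^{-j})}\right\}_{j\in\Z}
\right\|_X.$$
Here $\omega$ ranges over the admissible weights such that $g_j=0$
wherever $\omega(\cdot,2^{-j})=0$, and $0/0\equiv0$.
\end{definition}

\begin{definition}[\cite{yy1,yy2}]\label{d1.2}
Fix a Schwartz function $\vz$ with
\begin{equation}\label{1.3}
\supp\wh\vz\subset\{1/2\le|\xi|\le2\},\qquad
\wh\vz(\xi)\ne0\ \text{ for }\ 3/5\le|\xi|\le5/3,
\end{equation}
and write $\vz_j(x)\equiv2^{jn}\vz(2^jx)$. For $A\in\{B,F\}$, the
{\it space $\dah$} consists of those $f\in\cS'_\infty(\rn)$ for which
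$\|f\|_\dah\equiv\|\{\vz_j*f\}_{j\in\Z}\|_Y$ is finite.
\end{definition}

The difficulty is that an admissible weight has no regularity, so that it
cannot be moved across a convolution. In \cite[Lemma 2.2]{ysy} the
Frazier-Jawerth majorant sequence is therefore split into annular pieces.
Each piece receives its own weight, whose admissibility comes from an
argument in \cite{yy1}, and the pieces are summed by a quasi-triangle
inequality. A comparison of suprema and infima over cubes
\cite[Lemma 2.3]{ysy} and the scheme of \cite{fj} then finish the proof.
For almost diagonal operators, \cite{ysy} also needs a sharp change of
aperture estimate for $H^d$ and the Aoki-Rolewicz theorem. The later
discretization of these spaces by Liang et al.\ \cite{lsuyy}, through
Peetre maximal functions and coorbit theory, again relies on the capacity
estimates of \cite{ysy} and on the Aoki-Rolewicz theorem.

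Here we regularize the weight once, before any operator is applied
(Lemma \ref{l2.2} below). The new weight passes through convolutions
(Lemma \ref{l2.3}), and each of the two norm bounds in the theorem
(Theorem \ref{t2.1}) then follows from one pointwise inequality. None of
the devices in the preceding paragraph is needed. Section \ref{s2}
contains the whole proof. In Section \ref{s3} we apply the same weight to
almost diagonal operators. Apart from elementary Fourier analysis, the only
result we quote is the inequality
\begin{equation}\label{1.4}
\|\{MG_j\}_{j\in\Z}\|_X\le C\|\{G_j\}_{j\in\Z}\|_X
\end{equation}
for the Hardy-Littlewood maximal operator $M$. This is the
$L^p(\rn)$-boundedness of $M$ in the $B$-case and the Fefferman-Stein
inequality \cite{fs} in the $F$-case. It is used in \cite{ysy} as well.

Several ingredients have antecedents. In the theory of Morrey spaces and
their preduals, weights under a capacity constraint are taken in the class
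$A_1$ in a similar spirit; see Adams and Xiao \cite{ax}. Covering the level
sets of $N\omega$ by well-chosen dyadic cubes is the idea behind the tent
space decomposition in \cite{dx}; see also \cite{ov} for related covering
arguments. Slow variation of the kind obtained in \eqref{2.5} is the usual
hypothesis on $2$-microlocal weights \cite{kv,lyysu}, and such weights are
moved through convolution kernels in \cite{dhr,kv}. Hedberg and Netrusov
\cite{hn} base a general theory on a maximal inequality for sequences of
functions. What this note adds is the explicit majorant \eqref{2.8}, which
shows that only slowly varying weights are needed in Definition
\ref{d1.1}. We do not know of an earlier statement of this fact.

We close the introduction with some notation. The Fourier transform is
$\wh h(\xi)\equiv\int_\rn e^{-\mathrm{i}x\cdot\xi}h(x)\,dx$, and
$\langle f,h\rangle\equiv f(\overline h)$. We put
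$\wz h(x)\equiv\overline{h(-x)}$, as in \cite{fj,lsuyy}.\footnote{The minus
sign is missing in \cite{ysy}; it is needed for the reproducing formula
used there.} Let $\cD_j$ be the set of dyadic cubes
$Q=2^{-j}(k+[0,1)^n)$, $k\in\Z^n$, with corner $x_Q\equiv2^{-j}k$ and side
length $\ell(Q)\equiv2^{-j}$, and let $\cD\equiv\bigcup_j\cD_j$. For
$Q\in\cD_j$, set $\vz_Q\equiv|Q|^{1/2}\vz_j(\cdot-x_Q)$. Constants implied
by $\ls$ and $\sim$ depend only on $n$, the fixed exponents and the fixed
Schwartz functions, and never on a weight.

\section{The $\varphi$-transform characterization}\label{s2}

The theorem compares $\dah$ with the following space of coefficients.

\begin{definition}[{\cite[Definition 2.1]{ysy}}]\label{d2.1}
For a complex sequence $t=\{t_Q\}_{Q\in\cD}$, let
$$t^{(j)}\equiv\sum_{Q\in\cD_j}|Q|^{-1/2}|t_Q|\chi_Q,\qquad
\|t\|_\dsah\equiv\|\{t^{(j)}\}_{j\in\Z}\|_Y.$$
The {\it space $\dsah$} consists of the $t$ for which this quantity is
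finite. Here $a=b$ in the $B$-case and $a=f$ in the $F$-case.
\end{definition}

\begin{definition}[\cite{fj85,fj}]\label{d2.2}
Let $\vz$ and $\psi$ be Schwartz functions satisfying \eqref{1.3} and
\begin{equation}\label{2.1}
\sum_{j\in\Z}\wh\vz(2^{-j}\xi)\,\overline{\wh\psi(2^{-j}\xi)}=1
\qquad(\xi\ne0).
\end{equation}
The {\it $\vz$-transform} and the {\it inverse $\vz$-transform} are
$S_\vz f\equiv\{\langle f,\vz_Q\rangle\}_{Q\in\cD}$ and
$T_\psi t\equiv\sum_{Q\in\cD}t_Q\psi_Q$.
\end{definition}

The next lemma is classical (see \cite{fj85,fj}) and involves no weights.
We include the usual proof.

\begin{lemma}\label{l2.1}
For each $K>0$ there is a continuous seminorm $\rho_K$ on
$\cS_\infty(\rn)$ such that
\begin{equation}\label{2.2}
\sum_{Q\in\cD_j}|\langle h,\psi_Q\rangle|\le2^{-K|j|}\rho_K(h)
\qquad(h\in\cS_\infty(\rn),\ j\in\Z).
\end{equation}
Moreover, for all $f\in\cS'_\infty(\rn)$ and $h\in\cS_\infty(\rn)$,
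\begin{equation}\label{2.3}
\langle f,h\rangle=\sum_{j\in\Z}\sum_{Q\in\cD_j}
\langle f,\vz_Q\rangle\langle\psi_Q,h\rangle.
\end{equation}
\end{lemma}

\begin{proof}
Put $u_j\equiv\wz\psi_j*h$, so that
$\langle h,\psi_Q\rangle=|Q|^{1/2}u_j(x_Q)$ for $Q\in\cD_j$. All
derivatives of $\wh h$ vanish to infinite order at $0$ and at $\infty$,
while $|\xi|\sim2^j$ on $\supp\wh{u_j}$. By the Leibniz rule on the Fourier
side, for every $K$, each Schwartz seminorm of $u_j$ and of $\vz_j*u_j$ is
at most $2^{-K|j|}$ times a continuous seminorm of $h$. This gives
\eqref{2.2}, because
$\sum_{Q\in\cD_j}|Q|^{1/2}(1+|x_Q|)^{-n-1}\ls2^{n|j|/2}$. Together with
\eqref{2.1}, it also gives $h=\sum_j\vz_j*u_j$ in $\cS_\infty(\rn)$.

The cube $(-2^j\pi,2^j\pi)^n$ contains the supports of $\wh{u_j}$ and
$\wh{\vz_j}$. On this cube, $\wh{u_j}$ equals its Fourier series
$\sum_{Q\in\cD_j}|Q|u_j(x_Q)e^{-\mathrm{i}x_Q\cdot\xi}$. Multiplying by
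$\wh{\vz_j}$, we get
$\vz_j*u_j=\sum_{Q\in\cD_j}\langle h,\psi_Q\rangle\vz_Q$. This series
converges in $\cS_\infty(\rn)$, since $u_j$ decreases rapidly. Summing in
$j$ and applying $f$ yields \eqref{2.3}.
\end{proof}

We can now state the theorem of Yuan, Sawano and Yang.

\begin{theorem}[{\cite[Theorem 2.1]{ysy}}]\label{t2.1}
Let $s,p,q,\tau$ be as in \eqref{1.1}, with $q>1$ in the $F$-case, and let
$\vz,\psi$ be as in Definition \ref{d2.2}. For every $t\in\dsah$, the
series $T_\psi t$ converges unconditionally in $\cS'_\infty(\rn)$. The
operators
$$S_\vz:\dah\to\dsah\qquad\text{and}\qquad T_\psi:\dsah\to\dah$$
are bounded, and $T_\psi S_\vz f=f$ for every $f\in\dah$.
\end{theorem}

The proof rests on two lemmas. The Hausdorff capacity enters only in the
first.

\begin{lemma}\label{l2.2}
Let $\beta>n\tau$. For every admissible weight $\omega$ there is an
everywhere positive admissible weight $W$ such that, for all $x,y\in\rn$
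and $r,u>0$,
\begin{gather}
\omega(x,r)\ls W(x,r)\ls r^{-n\tau},\label{2.4}\\
W(y,u)\le\left(1+\frac{r+|x-y|}{u}\right)^{\beta}W(x,r).\label{2.5}
\end{gather}
\end{lemma}

\begin{proof}
Let $E_k\equiv\{N\omega>2^k\}$ for $k\in\Z$. By \eqref{1.2},
$\sum_k2^{k\nu}H^d(E_k)\le2$. A ball of radius $r$ is covered by $2^n$
dyadic cubes with side length in $[2r,4r)$. Hence there are covers
$\cP_k\subset\cD$ of $E_k$ with
\begin{equation}\label{2.6}
\sum_{k\in\Z}\sum_{P\in\cP_k}2^{k\nu}\ell(P)^d\ls1.
\end{equation}
We add $[0,1)^n$ to $\cP_0$, so that these families are not all empty.

Since $d\le n$, the union $U_k$ of the cubes of $\cP_k$ has finite measure.
Thus every dyadic cube contained in $U_k$ lies in a maximal such cube. Let
$\cR_k$ be the family of these maximal cubes. They are disjoint, and each
$R\in\cR_k$ is the union of the cubes $P\in\cP_k$ that it contains. So
$\ell(R)^n\le\sum_{P\subset R}\ell(P)^n$ and, because $0\le d\le n$, also
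$\ell(R)^d\le\sum_{P\subset R}\ell(P)^d$. By \eqref{2.6},
\begin{equation}\label{2.7}
\sum_{k\in\Z}\sum_{R\in\cR_k}2^{k\nu}\ell(R)^d\ls1.
\end{equation}
Define
\begin{equation}\label{2.8}
V(x,r)\equiv\sup_{k\in\Z,\ R\in\cR_k}
2^k\left(1+\frac{r+|x-x_R|}{\ell(R)}\right)^{-\beta}.
\end{equation}
This function is positive and lower semicontinuous. Each term in
\eqref{2.8} is at most $2^k\ell(R)^{n\tau}r^{-n\tau}\ls r^{-n\tau}$, by
\eqref{2.7}. Each term, and hence $V$, satisfies \eqref{2.5}, since
$$\frac{\ell(R)+r+|x-x_R|}{\ell(R)+u+|y-x_R|}\le1+\frac{r+|x-y|}{u}.$$

Next, suppose that $\omega(x,r)>2^k$. Then $B(x,r)\subset E_k$. This ball
contains a dyadic cube $Q\ni x$ with $\ell(Q)\ge r/(2\sqrt n)$, and $Q$
lies in some $R\in\cR_k$. Hence $r+|x-x_R|\le3\sqrt n\,\ell(R)$ and
$V(x,r)\ge(4\sqrt n)^{-\beta}2^k$. This proves that $\omega\ls V$.

Finally, $|y-x|<r$ implies $r+|y-x_R|\ge|x-x_R|$, so that
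$NV(x)\le\sup_{k,R}2^k(1+|x-x_R|/\ell(R))^{-\beta}$. The set
$\{(NV)^\nu>\lambda\}$ is therefore covered by the balls
$$B\big(x_R,\ \ell(R)(2^{k\nu}/\lambda)^{1/(\beta\nu)}\big),\qquad
2^{k\nu}>\lambda,\quad R\in\cR_k.$$
As $d/(\beta\nu)=n\tau/\beta<1$, it follows from \eqref{2.7} that
$$\int_\rn(NV)^\nu\,dH^d
\le\sum_{k,R}\ell(R)^d\int_0^{2^{k\nu}}
\left(\frac{2^{k\nu}}\lambda\right)^{n\tau/\beta}d\lambda
=\frac{\beta}{\beta-n\tau}\sum_{k,R}2^{k\nu}\ell(R)^d\ls1.$$
Thus $W\equiv cV$ has all the required properties, for a small constant
$c>0$ independent of $\omega$.
\end{proof}

In the rest of this section, $\eta_j(x)\equiv2^{jn}(1+2^j|x|)^{-2n-1}$.

\begin{lemma}\label{l2.3}
Let $\|g\|_Y<\infty$. Then
$\|g_j\|_{L^p(\rn)}\ls2^{j(n\tau-s)}\|g\|_Y$ for all $j\in\Z$. If
measurable functions $v_j$ satisfy
$|v_j|\ls\sum_{|i-j|\le1}\eta_i*|g_i|$ for all $j\in\Z$, then
$\|\{v_j\}_{j\in\Z}\|_Y\ls\|g\|_Y$.
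\end{lemma}

\begin{proof}
Let $\omega$ be any weight allowed in the definition of $\|g\|_Y$. Since
$\tau<1$, we may take $W$ from Lemma \ref{l2.2} with $\beta=n$. Put
$G_j\equiv2^{js}|g_j|/W(\cdot,2^{-j})$. By \eqref{2.4},
\begin{equation}\label{2.9}
\|\{G_j\}_j\|_X\ls\|\{2^{js}g_j/\omega(\cdot,2^{-j})\}_j\|_X
\end{equation}
and $\|g_j\|_{L^p(\rn)}\ls2^{j(n\tau-s)}\|G_j\|_{L^p(\rn)}$. Taking the
infimum over $\omega$ gives the first assertion.

For $|i-j|\le1$, \eqref{2.5} gives
$W(y,2^{-i})\ls(1+2^i|x-y|)^nW(x,2^{-j})$. Hence
$$\frac{2^{js}|v_j(x)|}{W(x,2^{-j})}
\ls\sum_{|i-j|\le1}\int_\rn\frac{2^{in}G_i(y)}{(1+2^i|x-y|)^{n+1}}\,dy
\ls\sum_{|i-j|\le1}MG_i(x).$$
As $W$ is positive and admissible, \eqref{1.4} yields
$\|\{v_j\}_j\|_Y\ls\|\{G_j\}_j\|_X$. We conclude by \eqref{2.9}, again
taking the infimum over $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2.1}]
If $\Phi,\Psi$ are Schwartz functions and $|i-j|\le1$, then
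$\Phi_j*\Psi_i=(\Phi_{j-i}*\Psi)_i$ is a dilate of one of three Schwartz
functions. Consequently,
\begin{equation}\label{2.10}
|\Phi_j*\Psi_i(z)|\ls\eta_i(z')\qquad\text{whenever}\quad
|z-z'|\le2\sqrt n\,2^{-i}.
\end{equation}

{\it The operator $S_\vz$.} Let $f\in\dah$. By \eqref{1.3} and
\eqref{2.1}, $\wz\vz_j=\sum_{|i-j|\le1}\wz\vz_j*\wz\psi_i*\vz_i$. For
$x\in Q\in\cD_j$, we thus obtain from \eqref{2.10} that
$$(S_\vz f)^{(j)}(x)=|\wz\vz_j*f(x_Q)|
\le\sum_{|i-j|\le1}\big(|\wz\vz_j*\wz\psi_i|*|\vz_i*f|\big)(x_Q)
\ls\sum_{|i-j|\le1}\eta_i*|\vz_i*f|(x).$$
Lemma \ref{l2.3} gives $\|S_\vz f\|_\dsah\ls\|f\|_\dah$.

{\it The operator $T_\psi$.} Let $t\in\dsah$. For $Q\in\cD_j$, Lemma
\ref{l2.3} shows that
$$|t_Q|\le|Q|^{1/2-1/p}\|t^{(j)}\|_{L^p(\rn)}
\ls2^{(2n+|s|)|j|}\|t\|_\dsah.$$
By \eqref{2.2} with $K=2n+|s|+1$, we have
$\sum_Q|t_Q\langle\psi_Q,h\rangle|\ls\|t\|_\dsah\,\rho_K(h)$ for all
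$h\in\cS_\infty(\rn)$. So $T_\psi t$ converges unconditionally in
$\cS'_\infty(\rn)$, and may be convolved with $\vz_j$ term by term. Since
$\vz_j*\psi_i=0$ for $|i-j|>1$, \eqref{2.10} gives
\begin{align}
|\vz_j*T_\psi t(x)|
&\le\sum_{|i-j|\le1}\sum_{Q\in\cD_i}|Q|^{1/2}|t_Q|\,
|\vz_j*\psi_i(x-x_Q)|\notag\\
&\ls\sum_{|i-j|\le1}\sum_{Q\in\cD_i}|Q|^{-1/2}|t_Q|\int_Q\eta_i(x-y)\,dy
=\sum_{|i-j|\le1}\eta_i*t^{(i)}(x).\label{2.11}
\end{align}
Lemma \ref{l2.3} gives $\|T_\psi t\|_\dah\ls\|t\|_\dsah$.

The identity $T_\psi S_\vz f=f$ is \eqref{2.3}, and Theorem \ref{t2.1} is
proved.
\end{proof}

\begin{remark}\label{r2.1}
The space $\dah$ is known not to depend on $\vz$ \cite{yy1,yy2}. We have
not used this fact, and it follows from the proof. Indeed, \eqref{2.11}
holds with $\Phi_j$ in place of $\vz_j$ for any $\Phi$ satisfying
\eqref{1.3}. With $t=S_\vz f$, this gives
$\|\{\Phi_j*f\}_j\|_Y\ls\|\{\vz_j*f\}_j\|_Y$. The roles of $\vz$ and $\Phi$
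can be exchanged, because every $\vz$ satisfying \eqref{1.3} has a partner
as in Definition \ref{d2.2}, namely
$\wh\psi\equiv\wh\vz/\sum_j|\wh\vz(2^{-j}\cdot)|^2$. So Theorem \ref{t2.1}
holds whichever function is used in Definition \ref{d1.2}.
\end{remark}

\section{Almost diagonal operators}\label{s3}

The atomic and molecular decompositions in \cite{ysy} are derived from
Theorem \ref{t2.1} and from a boundedness theorem for almost diagonal
matrices. We now obtain the latter from Lemma \ref{l2.2}, by taking
$\beta$ close to $n\tau$. We keep the three decay exponents separate, as
in, for example, \cite[Section 17]{hlyy}.

\begin{theorem}\label{t3.1}
Let $s,p,q,\tau$ be as in Theorem \ref{t2.1}, and let
$$D>n+n\tau,\qquad E>\frac n2+s,\qquad F>\frac n2-s+n\tau.$$
Suppose that, for all $i,j\in\Z$, $Q\in\cD_j$ and $P\in\cD_i$, with
$m\equiv\min\{i,j\}$,
\begin{equation}\label{3.1}
|b_{QP}|\le2^{-(j-m)E}\,2^{-(i-m)F}\,(1+2^m|x_Q-x_P|)^{-D}.
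\end{equation}
Then the series $(Bt)_Q\equiv\sum_{P\in\cD}b_{QP}t_P$ converge absolutely
for $t\in\dsah$, and $B$ is bounded on $\dsah$.
\end{theorem}

\begin{proof}
We may assume that all $b_{QP}$ and $t_P$ are nonnegative. Choose
$\beta>n\tau$ so that $D-\beta>n$ and
$$\delta\equiv\min\{E-n/2-s,\ F-n/2+s-\beta\}>0.$$
Let $\omega$ be any weight allowed in the definition of $\|t\|_\dsah$,
take $W$ from Lemma \ref{l2.2}, and put
$G_i\equiv2^{is}t^{(i)}/W(\cdot,2^{-i})$. For $x\in Q\in\cD_j$ and
$y\in P\in\cD_i$, we have $1+2^m|x_Q-x_P|\sim1+2^m|x-y|$ and, by
\eqref{2.5},
$$W(y,2^{-i})\ls2^{(i-m)\beta}(1+2^m|x-y|)^\beta\,W(x,2^{-j}).$$
Insert $t_P=2^{in/2}\int_Pt^{(i)}(y)\,dy$ and \eqref{3.1} into
$(Bt)^{(j)}(x)=2^{jn/2}\sum_Pb_{QP}t_P$. This gives
\begin{align*}
\frac{2^{js}(Bt)^{(j)}(x)}{W(x,2^{-j})}
&\ls\sum_{i\in\Z}2^{-(j-m)(E-\frac n2-s)}\,2^{-(i-m)(F-\frac n2+s-\beta)}
\int_\rn\frac{2^{mn}G_i(y)\,dy}{(1+2^m|x-y|)^{D-\beta}}\\
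&\ls\sum_{i\in\Z}2^{-\delta|i-j|}MG_i(x).
\end{align*}
The norm of $X$ is invariant under shifts of the index. By Minkowski's
inequality and \eqref{1.4}, the $X$-norm of the left-hand side is therefore
$\ls\|\{G_i\}_i\|_X$. By \eqref{2.9} with $g_i=t^{(i)}$, this is finite for
a suitable $\omega$, so every $(Bt)_Q$ is finite. Taking the infimum over
$\omega$, we obtain $\|Bt\|_\dsah\ls\|t\|_\dsah$.
\end{proof}

\begin{remark}\label{r3.1}
Up to a constant factor, the $\varepsilon$-almost diagonal matrices of
\cite[Definition 3.1]{ysy} are those satisfying \eqref{3.1} with
$D=n+\varepsilon$, $E=(n+\varepsilon)/2+s$ and $F=(n+\varepsilon)/2-s$.
Hence Theorem \ref{t3.1} contains \cite[Theorem 3.1]{ysy}, which assumes
$\varepsilon>2n\tau$. The threshold for $F$ is the same as there, while the
thresholds for $D$ and $E$ are each lower by $n\tau$.
\end{remark}

\end{document}
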